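\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}%
{\unskip\nobreak\hskip 1em plus 1fil\nobreak$\Box$
\parfillskip=0pt%
\endtrivlist}

\newcommand{\cT}{{\cal T}}
\newcommand{\best}{\mathrm{best}}
\newcommand{\rng}{\mathit{rng}}

\begin{document}

\title{A Simple Dynamic Stabbing-Max Structure with Optimal Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nekrich's theorem on dynamic stabbing-max queries:
$n$ intervals can be kept in linear space with $O(\log n/\log\log n)$ query
time, $O(\log n)$ amortized insertion time, and $O(\log n/\log\log n)$
amortized deletion time. Our structure is a weight-balanced tree with one small
binary search tree and one small sorted list per node. It is deterministic and
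uses priorities only in comparisons.

For integer priorities, a different implementation of these two components
lowers the amortized insertion time to $O(\log n/\log\log n)$.
\end{abstract}

\section{Introduction}
Let $S$ be a set of $n$ intervals, each with a priority, that changes by
insertions and deletions. A stabbing-max query gives a point $q$ and asks for an
interval of highest priority among those that contain $q$. We work on a word RAM
with word size $w\geq\log n$. Coordinates are integers that fit into a word, and
two priorities can be compared in constant time. Amortized bounds refer to
sequences of operations that start with the empty set.

{\bf Previous Work.}
Kaplan, Molad, and Tarjan~\cite{KMT03} obtained linear space, $O(\log n)$ time
for queries and insertions, and $O(\log n\log\log n)$ time for deletions.
Agarwal, Arge, and Yi~\cite{AAY05} brought all three operations down to
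$O(\log n)$; see also~\cite{AAKMTY12}. Nekrich~\cite{N10} reached query time
$O(\log n/\log\log n)$, which is optimal for poly-logarithmic update
time~\cite{AHR98}, at the price of more space or slower updates. He
then~\cite{N11} achieved this query time in linear space, with amortized
insertion time $O(\log n)$ and amortized deletion time $O(\log n/\log\log n)$.
His structure keeps each interval in up to $\Theta(\log n/\log\log n)$ nodes of
a segment tree and compresses each copy to $O(\log\log n)$ bits. Searching and
updating the compressed lists involves van Emde Boas trees, list labeling,
incremental split-find, rank and select structures, atomic heaps, and sampled
pointers between levels. Chan and Tsakalidis~\cite{CT18} later obtained faster
updates through their work on orthogonal point location, which uses
randomization and assumes polynomially bounded $x$-coordinates.

{\bf Our Result.}
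We prove the main theorem of~\cite{N11}, Theorem~\ref{theor:main} below, without
compressed lists and without any of the tools just listed. Apart from balanced
binary search trees, the proof relies on one outside result: a fusion tree, used
to find the leaf that contains a given point. Theorem~\ref{theor:fast} improves
the insertion time when priorities are integers. We do not treat the
multi-dimensional and counting variants that also appear in~\cite{N11}.

Several ingredients are borrowed. The base tree is the weight-balanced B-tree of
Arge and Vitter~\cite{AV03}. The query procedure and the structure $M(u)$
follow~\cite{N11}; we maintain its packed order by comparisons, in the spirit
of~\cite{FW94,BDR11}. Keeping only a few representative intervals in a node
comes from~\cite{KMT03,AAY05}. The closest antecedent of our update procedure
is~\cite{AAY05}, where $O(\log\log n)$ time is spent on each level of a tree of
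poly-logarithmic degree. What we add is a choice of representatives under which
every stored value is recomputed by one range query in a child, and under which
the tree can be re-balanced by brute force.

{\bf Overview.}
In section~\ref{sec:query} we answer a query by reading one value in each node
of a leaf-to-root path. To keep these values current, a node needs to know the
best interval that leads from its own range into certain other ranges. In
section~\ref{sec:sparse} we observe that these ranges are unions of
poly-logarithmically many \emph{zones}, so that one interval per child and zone
is enough. This thinning is applied only above the five lowest levels. Thinned
nodes are then so rare that, when a node splits, we can afford to recompute all
of them in the subtree of its parent. Section~\ref{sec:update} describes the
updates and completes the proof. Section~\ref{sec:fast}, on integer priorities,
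is not needed for Theorem~\ref{theor:main}.

\section{A Tree with Optimal Query Time}
\label{sec:query}
{\bf Preliminaries.}
We use fusion trees~\cite{FW93} in the following form. The proof of
Theorem~\ref{theor:main} needs only insertions and predecessor queries.
\begin{proposition}[P\u{a}tra\c{s}cu and Thorup~\cite{PT14}]
\label{prop:fusion}
A set of $m$ integers of $O(w)$ bits can be maintained deterministically in
$O(m)$ words, so that predecessor, rank, and select queries take
$O(1+\log m/\log w)$ worst-case time, and insertions and deletions take the same
amortized time.
\end{proposition}

Updates are grouped into \emph{phases}. A phase that starts with $n_0$ intervals
builds a new structure by inserting them one by one, and then lasts for
$\lfloor n_0/2\rfloor+1$ updates. Let $N$ be the maximum of $3n_0+2$ and a
sufficiently large constant. At most $N$ endpoints are inserted in the phase,
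and $N=\Theta(n+1)$ throughout.

We number the intervals of a phase in order of insertion and break ties between
priorities by these numbers. If $[a,b]$ has number $t$, we replace its endpoints
by the triples $(a,0,t)$ and $(b,2,t)$; a query point $q$ becomes $(q,1,0)$.
Triples are ordered lexicographically and take $O(w)$ bits. This preserves
containment, so we may assume that all endpoints are distinct and differ from
the query point.

\emph{Best} always means of highest priority. For disjoint parts $X$ and $Y$ of
the line, $\best(X,Y)$ denotes the best interval of $S$ that has one endpoint in
$X$ and the other in $Y$. If there is none, its value is $\bot$, which ranks
below every interval.

{\bf Base Tree.}
Let $B=\lceil\log^{1/4}N\rceil\geq4$ and $W_k=B^{k+2}$, and let $h$ be the least
integer with $W_h\geq N$. Then $h<\log N/\log B$, and hence
\[
h=O(\log N/\log\log N),\qquad h\log B\leq\log N,\qquad h\leq B^4 .
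\]
The base tree $\cT$ has its leaves on level $0$ and its root on level $h$. Each
node $u$ has a contiguous range $\rng(u)$. The range of the root is the whole
line, and the ranges of the children of $u$ partition $\rng(u)$ from left to
right. We write $\best(u,Y)$ for $\best(\rng(u),Y)$. A leaf keeps a sorted list
of all endpoints in its range that were inserted during the phase. Endpoints of
deleted intervals remain there and are marked as inactive. The \emph{weight} of
$u$ is the number of endpoints, active or not, in $\rng(u)$. A node stores its
range, its weight, its children, its parent, and its index among its siblings.
The left ends of the leaf ranges are kept in a fusion tree $R$.

Initially $\cT$ is a path of $h+1$ nodes of weight zero. We will maintain the
following invariant.
\begin{quote}
$(*)$ A node on level $k$ has weight at most $W_k$. Unless it is the only node
on its level, it has weight at least $W_k/4$.
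\end{quote}
Thus a node has at most $4B$ children, and a level $k<h$ has at most $4N/W_k$
nodes.

{\bf Secondary Data Structures.}
An internal node $u$ with $d$ children cuts the line into \emph{slabs}
$X_0,\ldots,X_{d+1}$. Here $X_1,\ldots,X_d$ are the ranges of the children, and
$X_0$ and $X_{d+1}$ are the possibly empty parts of the line to the left and to
the right of $\rng(u)$. The structure $M(u)$ holds the \emph{entries}
\[
m_{ij}=\best(X_i,X_j),\qquad 0\leq i<j\leq d+1,\quad (i,j)\neq(0,d+1).
\]
In each such pair at least one slab is the range of a child.

\begin{lemma}
\label{lemma:M}
$M(u)$ can be stored in $O(B^2)$ words so that, given $f$, the best entry
$m_{ij}$ with $i<f<j$ is found in $O(1)$ time. An entry can be set to a new
value in $O(\log B)$ time. All nodes share look-up tables that are built in
$o(N)$ time and space.
\end{lemma}
\begin{proof}
We keep the entries in an array, together with the list $\sigma$ of their index
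pairs $(i,j)$ sorted from best to worst entry. This list takes
$O(B^2\log B)=o(\log N)$ bits and is packed into one word. One table maps
$\sigma$ and $f$ to the first pair in $\sigma$ with $i<f<j$, if there is one;
this answers the query. A second table maps $\sigma$ and a pair to the list with
that pair removed. To set an entry, we remove its pair, find the new position by
binary search in $\sigma$, and splice the pair in with shifts and masks. Both
tables have $N^{o(1)}$ cells, each computable in poly-logarithmic time.
\end{proof}

{\bf Queries.}
Given $q$, we use $R$ to find the leaf whose range contains $q$. We scan that
leaf, and every interval of $S$ that has an endpoint there and contains $q$
becomes a candidate. Then we walk to the root. On entering a node $u$ from its
$f$-th child, we take the best $m_{ij}$ with $i<f<j$ in $M(u)$ as a further
candidate. We return the best candidate. The time is
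$O(\log N/\log\log N+B^2+h)=O(\log n/\log\log n)$.

Every candidate other than $\bot$ contains $q$. Conversely, let $s$ be the best
interval that contains $q$, and let $u$ be the lowest node on the path whose
range contains an endpoint of $s$. If $u$ is the leaf, the scan finds $s$.
Otherwise the slab $X_f$ of $u$ that contains $q$ contains no endpoint of $s$.
So the endpoints lie in slabs $X_i$ and $X_j$ with $i<f<j$, and
$(i,j)\neq(0,d+1)$ by the choice of $u$. The entry $m_{ij}$ contains $q$ and is
at least as good as $s$, so it equals $s$. Hence $s$ is the candidate found in
$u$.

\section{Sparse Representation}
\label{sec:sparse}
When an interval is deleted, we must find its replacement in up to $2h$
structures $M(u)$. This section provides the data needed for that.

{\bf Zones.}
A \emph{zone} of a node $u$ is the range of a sibling of $u$ or of a sibling of
an ancestor of $u$. There are at most $4Bh\leq4B^5$ zones, and they partition
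the line outside $\rng(u)$. If $c$ is a child of $u$, then every zone of $u$ is
a zone of $c$, and every slab of $u$ other than $\rng(c)$ is a union of zones of
$c$.

{\bf Data Structure $D(u)$.}
An interval of $S$ \emph{leaves} $u$ if exactly one of its endpoints lies in
$\rng(u)$; the other one is its \emph{outer endpoint}. We call a node \emph{low}
if its level is at most $4$, and \emph{high} otherwise. Every node $u$ stores a
set $D(u)$ of intervals that leave $u$:
\begin{itemize}
\item If $u$ is low, $D(u)$ consists of all intervals that leave $u$.
\item If $u$ is high, $D(u)$ consists of the intervals $\best(c,Z)\neq\bot$,
where $c$ is a child of $u$ and $Z$ is a zone of $u$.
\end{itemize}
In the first case $|D(u)|\leq W_4=B^6$, and in the second
$|D(u)|\leq4B\cdot4B^5$. We keep $D(u)$ in a balanced binary search tree ordered
by outer endpoints, in which every subtree records its best interval. In
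$O(\log B)$ time we can insert an interval, delete one, or find the best one
whose outer endpoint lies in a given range.

\begin{lemma}
\label{lemma:D}
If a range $Y$ is a union of zones of $u$, then $\best(u,Y)$ can be found with
one range query to $D(u)$.
\end{lemma}
\begin{proof}
We ask for the best interval of $D(u)$ with outer endpoint in $Y$. Every such
interval has one endpoint in $\rng(u)$ and one in $Y$, so it suffices to show
that $s=\best(u,Y)$ belongs to $D(u)$ whenever $s\neq\bot$. This is clear if $u$
is low. If $u$ is high, then $s$ has one endpoint in the range of a child $c$
and the other in a zone $Z\subseteq Y$. Therefore $s=\best(c,Z)\in D(u)$.
\end{proof}

Every entry of $M(u)$, and every element of $D(u)$ for a high node $u$, has the
form $\best(c,Y)$, where $c$ is a child of $u$ and $Y$ is a range that is a
union of zones of $c$. By Lemma~\ref{lemma:D}, each of them is computed by one
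query to $D(c)$. In particular, once the sets $D(c)$ of the children are
correct, we can build $M(u)$ in $O(B^2\log B)$ time and, if $u$ is high, $D(u)$
in $O(B^6\log B)$ time.

{\bf Space Usage.}
There are $O(N/B^2)$ nodes, so $\cT$, $R$, and all $M(u)$ take $O(N)$ words. An
interval leaves at most two nodes on each level, so the sets $D(u)$ of low nodes
have total size at most $10n$. The set of the root is empty. There are
$O(N/B^7)$ other high nodes, and each has a set of size $O(B^6)$. The total is
$O(N)$ words.

We have now established the space and query bounds of the following theorem. Its
update bounds are proved in section~\ref{sec:update}.
\begin{theorem}[Nekrich~\cite{N11}]
\label{theor:main}
A set of $n$ intervals with priorities can be maintained deterministically in
$O(n)$ words, so that a stabbing-max query takes $O(\log n/\log\log n)$
worst-case time, an insertion takes $O(\log n)$ amortized time, and a deletion
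takes $O(\log n/\log\log n)$ amortized time.
\end{theorem}

\section{Updates in the Structure of Theorem~\ref{theor:main}}
\label{sec:update}
To insert an interval, we first add its two endpoints to $\cT$ as inactive
endpoints, re-balancing after each, and then add the interval to $S$. To delete
an interval, we only remove it from $S$. The interval to be deleted is given by
a pointer.\footnote{Otherwise we look it up in one more balanced search tree.
The extra $O(\log n)$ time per update does not affect the analysis.}
Thus each step changes either $S$ or $\cT$, but not both.

{\bf Changing the Set of Intervals.}
\begin{lemma}
\label{lemma:toggle}
An interval $s$ whose endpoints are stored in $\cT$ can be added to or removed
from $S$ in $O(h\log B)$ time.
\end{lemma}
\begin{proof}
We locate the endpoints $x$ and $y$ of $s$ and change their marks, in
$O(h+B^2)=O(h)$ time. If they share a leaf, nothing else changes. Otherwise let
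$v$ be the lowest common ancestor of their leaves, let $c_0,\ldots,c_t$ be the
path from the leaf of $x$ up to a child of $v$, and let $Z$ be the range of the
child of $v$ that contains $y$. Then $Z$ is a zone of every $c_i$.

We first record the old values $\best(c_i,Z)$, using Lemma~\ref{lemma:D}. Then
we do the following for $i=0,\ldots,t$.
\begin{enumerate}
\item If $c_i$ is low, insert $s$ into $D(c_i)$ or delete it. If $c_i$ is high,
replace the old value of $\best(c_{i-1},Z)$ in $D(c_i)$ by the new one, obtained
from $D(c_{i-1})$. Values $\bot$ are not stored.
\item Let $u$ be the parent of $c_i$, and let $Y$ be the slab of $u$ that
contains $y$; it is $Z$ if $u=v$, and an outermost slab otherwise. Obtain
$\best(c_i,Y)$ from $D(c_i)$ and set the corresponding entry of $M(u)$.
\end{enumerate}
We then repeat the procedure with $x$ and $y$ exchanged.

A value $\best(X,Y)$ can change only if $X$ and $Y$ each contain an endpoint of
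$s$. Hence $D(u)$ can change only if $s$ leaves $u$, and $M(u)$ can change only
if $s$ leaves a child of $u$. The nodes that $s$ leaves are exactly those on the
two paths, and in each structure the one value that can change is the one we
recompute. Every query is made to a set that has already been corrected. Each
level costs $O(\log B)$ time.
\end{proof}

{\bf Re-Balancing.}
To add an inactive endpoint, we put it into the list of its leaf and increment
the weights on the path to the root. This takes $O(h)$ time and changes no
$D(u)$ or $M(u)$. We then go up the path and split every node $v$ whose weight
has become $W_k+1$, where $k$ is the level of $v$. The root never splits,
because $W_h\geq N$.

Regard the endpoints in a leaf as its children, each of weight one. Then every
child of $v$ weighs at most $W_k/4$. We replace $v$ by two siblings $v'$ and
$v''$. The node $v'$ receives the shortest prefix of the children that weighs at
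least $W_k/4$, and $v''$ receives the rest. The weight of $v'$ is below $W_k/2$,
and that of $v''$ lies between $W_k/2$ and $3W_k/4+1\leq W_k$. So both satisfy
$(*)$. If $v$ is a leaf, we insert the new boundary into $R$.

\begin{lemma}
\label{lemma:split}
Apart from the insertion into $R$, splitting a node on level $k$ and restoring
all secondary structures takes $O(W_k\log B)$ time.
\end{lemma}
\begin{proof}
Let $p$ be the parent of $v$. The change to $\cT$ itself takes $O(B^2)$ time.
The set $S$ does not change, and we rebuild from scratch everything that may
have changed, in the following order.
\begin{enumerate}
\item For a low node $u$, the set $D(u)$ depends only on $\rng(u)$, so only $v'$
and $v''$ can be affected. If they are low, we build their sets by scanning the
endpoints below them, in $O(W_k\log B)$ time.
\item For a high node $u$, the set $D(u)$ depends only on the zones of $u$ and
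the ranges of its children. These are unchanged unless $u$ is in the subtree of
$p$, including $p$ itself. We rebuild $D(u)$ for all high nodes of that subtree,
bottom-up. If $k<4$, there are none. Otherwise, since $p$ weighs at most
$W_{k+1}+1$, the subtree has $O(B^{k+1-j})$ nodes on level $j$ by $(*)$. Summing
over $j\geq5$ gives $O(B^{k-4})$ high nodes, and the time is
$O(B^{k-4}\cdot B^6\log B)=O(W_k\log B)$.
\item $M(u)$ depends only on the slabs of $u$. We rebuild $M(p)$ and, if $k>0$,
$M(v')$ and $M(v'')$, in $O(B^2\log B)$ time.
\end{enumerate}
Since $B^2\leq W_k$, the bound follows.
\end{proof}

{\bf Proof of Theorem~\ref{theor:main}.}
Not counting splits, an update takes $O(h\log B)=O(\log N)$ time. Each split on
level $k$ adds a node to that level, and nodes are never removed. So a phase has
at most $4N/W_k$ splits on level $k$. By Lemma~\ref{lemma:split}, all splits of
the phase together cost
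\[
\sum_{k<h}\frac{4N}{W_k}\cdot O(W_k\log B)=O(Nh\log B)=O(N\log N).
\]
The insertions into $R$, the look-up tables, and the $n_0$ insertions that open
the phase fit into the same bound. We charge this amount to the $\Omega(N)$
updates of the preceding phase; for the first phase it is a constant. Hence, for
some constant $C$, every update has amortized cost at most $C\log(n+2)$, where
$n$ counts the interval being inserted or deleted.

Finally, we let insertions pay for deletions by adding the potential
$\Phi=C\sum_{i=1}^{n}\log(i+2)$, which is non-negative and initially zero. An
insertion raises $\Phi$ by $C\log(n+2)$, so it still costs $O(\log n)$. A
deletion lowers $\Phi$ by $C\log(n+2)$, which covers its cost. The amortized
time of a deletion is therefore $O(1)$, and in particular
$O(\log n/\log\log n)$. \hfill$\Box$

\section{Faster Updates for Integer Priorities}
\label{sec:fast}
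If priorities are integers, the factor $\log B$ can be removed from the
analysis. Deletions then meet their bound without the potential $\Phi$, and
insertions become equally fast.
\begin{theorem}
\label{theor:fast}
If priorities are integers that fit into a word, then the space and query bounds
of Theorem~\ref{theor:main} can be achieved with $O(\log n/\log\log n)$
amortized time for both insertions and deletions.
\end{theorem}
\begin{proof}
The factor $\log B$ has two sources: setting an entry of $M(u)$, and operations
on $D(u)$. We make both take $O(1)$ amortized time. On sets of size $B^{O(1)}$,
the operations of Proposition~\ref{prop:fusion} take constant time. A key can
carry a pointer in additional low-order bits.

For $M(u)$, we keep the priorities of the entries other than $\bot$ in a fusion
tree. A rank query then replaces the binary search of Lemma~\ref{lemma:M}, and
pairs with value $\bot$ go to the end of $\sigma$.

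We store $D(u)$ in a B-tree ordered by outer endpoints, with the intervals as
leaves. Internal nodes other than the root have between $B$ and $4B$ children,
so the height is constant. Every internal node keeps two fusion trees with one
key per child. The first holds the left boundaries of the children, and the
second holds the priority of the best interval below each child. The permutation
between these two orders takes $O(B\log B)$ bits and is packed into a word.

Adding or removing a child, or changing its best interval, requires $O(1)$
fusion tree operations and $O(1)$ look-ups in tables indexed by the permutation
and two ranks. Another such table gives the priority rank of the best child in a
run of consecutive children, and a select query returns its interval. A range
query decomposes into $O(1)$ runs, and an update changes $O(1)$ nodes. As
usual~\cite{HM82}, we split and merge nodes so that a new non-root node has
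between $3B/2$ and $3B$ children. Then $\Omega(B)$ updates pass through a node
before its degree goes out of bounds, and they pay for the $O(B)$ time of the
next split or merge. The space remains $O(|D(u)|+1)$.

Now Lemma~\ref{lemma:toggle} gives $O(h)$ time and Lemma~\ref{lemma:split} gives
$O(W_k)$ time, both amortized. The amount charged to the preceding phase becomes
$O(Nh)$, so every update takes $O(h)=O(\log n/\log\log n)$ amortized time.
\end{proof}

\end{document}
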